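\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\B}{\mathcal B}
\newcommand{\cB}{\overline{\mathcal B}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fA}{\mathfrak A_\eps}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sfp}{\mathsf p}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Thin layers and inhomogeneous membranes]{Thin layers separated by an inhomogeneous sticky membrane: norm convergence, its speed, and effective stickiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusion in two layers of thickness $\eps$ separated by a sticky, semi-permeable membrane. For a membrane with constant coefficients, Bobrowski proved that the related Feller semigroups converge strongly, as $\eps\to0$, to the semigroup of a switching diffusion. We allow every coefficient to be a bounded Borel function of position and prove convergence in the operator norm. If the stickiness coefficients are of class $C^2$, the error is of order $\eps^2$, however rough the other data are, and this order is exact. For constant stickiness and reflecting outer faces the estimate is explicit and uniform in time. For Borel stickiness the expected limit is in general wrong: the stickiness must be replaced by an effective one, which we identify.
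\end{abstract}

\maketitle

\section{Introduction}

We consider the equation $\partial_tu=\Delta u+F(u)$ in two layers of thickness $\eps$ lying on the two sides of a flat membrane. A particle that reaches the membrane may stay there for a while and may pass to the other layer. A particle that reaches an outer face may be removed. For small $\eps$, solutions are almost constant across each layer, and one expects them to be close to solutions of
\begin{equation}\label{master}
\partial_t\binom{u^-}{u^+}=\binom{\Delta u^-+F(u^-)}{\Delta u^++F(u^+)}
+\begin{pmatrix}-\alpha-(1-p)c^-&\alpha\\ \beta&-\beta-(1-q)c^+\end{pmatrix}\binom{u^-}{u^+}.
\end{equation}
Here $\alpha,\beta$ measure permeability of the two sides of the membrane, $p,q\in[0,1]$ measure their stickiness, and $c^\pm$ are Robin coefficients on the outer faces.

The closest earlier result is due to Bobrowski \cite{B1}; we quote its arXiv version of August 2019. His main theorem (Theorem 3.1 there) gives strong convergence in the space of continuous functions when all parameters of the membrane are constant, $c^\pm=0$, and the base is of class $C^{2,\kappa}$. Variable $\alpha,\beta,c^\pm$ are treated there in $L^2$, for a non-sticky membrane. Neither result comes with a speed of convergence.

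We remove these restrictions. For a Lipschitz base and arbitrary bounded Borel data we construct positive semigroups in the space of continuous functions and show that they converge in the operator norm. For $C^2$ stickiness the speed is $\eps^2$. It cannot be improved in any instance of Bobrowski's theorem with $\alpha+\beta>0$. The natural guess that \eqref{master} is the limit for all Borel data turns out to be false. The true limit has certain functions $p^*\le p$ and $q^*\le q$ in place of $p$ and $q$. They coincide with $p$ and $q$ for continuous or piecewise continuous stickiness, but $p^*$ may vanish identically although $p=1$ outside a set of small measure.

The study of thin domains goes back to Hale and Raugel \cite{HR}; for speeds of convergence in Hilbert norms, under Neumann conditions, see \cite{AS}. The passage of Robin and transmission conditions into the limit equation is also studied in \cite{BL,BKK}, in \cite{B2} for a homogeneous circular membrane, and in \cite{Gre} for sticky membranes on graphs. The recent paper \cite{AC} gives speeds in a different averaging problem, in which sticky coefficients are switched quickly in a fixed domain.

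The tensor product argument of \cite{B1} needs constant coefficients. We condition on the horizontal motion instead, as in the random evolutions of Griego and Hersh \cite{GH}, and reduce the vertical motion to a Volterra equation; compare \cite{KS}. Positivity in this equation reflects Siegmund's duality \cite{Sie} between sticky and elastic boundaries. As in \cite{B1}, permeability is a boundary perturbation in the spirit of Greiner \cite{Gr}. The definition of $p^*$ is modeled on the theory of very singular absorption rates \cite{Vo,AB} and of monotone limits of forms \cite{Sim}.

We do not treat curved membranes, so the results of \cite{B2} are not contained in ours. Nor do we determine the speed for stickiness of regularity between $C^0$ and $C^2$.

\section{The limit master equation and the main result}

\subsection{The model in the stretched coordinate}

Let $\B\subset\mathbb R^d$, $d\ge1$, be a bounded, connected, open set with Lipschitz boundary, and let $\eps\in(0,1]$. As in \cite{B1}, we divide the vertical variable by $\eps$ and work in
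\[\Omega=\cB\times I,\qquad I=[-1,0-]\cup[0+,1].\]
The \emph{data} are bounded Borel functions $\alpha,\beta\ge0$, $c^-,c^+$ and $p,q\in[0,1]$ on $\cB$, together with probability measures $\mu_x$ on $[-1,0-]$ and $\nu_x$ on $[0+,1]$ that depend on $x\in\cB$ in a Borel way. These measures give the position of a particle that has just crossed the membrane. Put $\Lambda=\sup(\alpha+\beta+|c^-|+|c^+|)$ and $J=\{-1,0-,0+,1\}$. For $\phi\in C(I)$ let
\begin{gather*}
\Phi_x^{0-}\phi=\alpha(x)[\nu_x(\phi)-\phi(0-)],\qquad
\Phi_x^{0+}\phi=\beta(x)[\mu_x(\phi)-\phi(0+)],\\
\Phi_x^{\pm1}\phi=-c^\pm(x)\phi(\pm1),
\end{gather*}
and for a function $u$ on $\Omega$ write $\Phi^ju(x)=\Phi_x^ju(x,\cdot)$. The transmission and boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
(p\partial_z^2+(1-p)\partial_z)u(\cdot,0-)&=\eps^2\Phi^{0-}u,\\
(q\partial_z^2-(1-q)\partial_z)u(\cdot,0+)&=\eps^2\Phi^{0+}u,\\
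\pm\partial_zu(\cdot,\pm1)&=\eps^2\Phi^{\pm1}u.
\end{aligned}
\end{equation}

We use the following standard facts \cite{BH,Da,FT,Ni}. The Neumann Laplacian $\Delta_N$ generates a conservative Feller semigroup $S(t)$ in $C(\cB)$. For $t>0$ this semigroup has a symmetric, continuous, strictly positive kernel, and
\begin{equation}\label{gauss}
s_t(x,y)\le C\max(1,t^{-d/2})\,\e^{-|x-y|^2/(Ct)}.
\end{equation}
The related process $X$, reflected Brownian motion, is strong Markov and has continuous paths; $\E_x$ denotes expectation given $X_0=x$. Also, the domain of $(1-\Delta_N)^{1/4}$ in $L^2(\B)$ is the interpolation space $[L^2,H^1]_{1/2}=H^{1/2}(\B)$.

Let $\fA=\Delta_N+\eps^{-2}\partial_z^2$. Its domain consists of the $u\in C(\Omega)$ satisfying \eqref{bc} such that $u(\cdot,z)\in\dom\Delta_N$ for all $z$, and $\Delta_Nu$, $\partial_zu$, $\partial_z^2u$ and all $\Phi^ju$ are continuous. The last requirement is automatic if $p$ and $q$ are continuous.

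\begin{thm}\label{gen}
For all data, formula \eqref{defT} below defines a positive, strongly continuous semigroup $T_\eps(t)$ in $C(\Omega)$ whose generator extends $\fA$. We have $\|T_\eps(t)\|\le C\e^{Ct}$ with $C$ independent of $\eps$. The semigroup is contractive if $c^\pm\ge0$, and conservative if $c^\pm=0$.
\end{thm}

Whenever the closure of $\fA$, or of a restriction of $\fA$, is a generator, it generates $T_\eps$. In particular, in the setting of \cite[Theorem 3.1]{B1}, $T_\eps$ is the semigroup considered there. For rough data we do not claim that $\dom\fA$ is a core, and solutions are understood in the following mild sense. The problem with $\Phi^j=0$ is solved by letting $\delta\downarrow0$ in the non-degenerate problems with stickiness $\delta+(1-\delta)p$ and $\delta+(1-\delta)q$. The right-hand sides of \eqref{bc} are then imposed by the variation of constants formula \eqref{mild}.

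\subsection{Effective stickiness}

With the conventions $0/0=0$ and $t/0=\infty$ for $t>0$, let
\[\mathcal V=\Big\{v\in H^{1/2}(\B):\int_\B v^2/p<\infty\Big\}.\]
Let $\mathcal R\subset\{p>0\}$ be the smallest Borel set, modulo null sets, outside which every $v\in\mathcal V$ vanishes almost everywhere. It is the union of the sets $\{v_n\ne0\}$ for a sequence $(v_n)$ that is $L^2$-dense in $\mathcal V$. The \emph{effective stickiness} is
\[p^*=p\,1_{\mathcal R},\]
and $q^*$ is obtained from $q$ in the same way.

Bump functions show that $p^*=p$ a.e.\ if almost every point of $\{p>0\}$ has a neighborhood on which $1/p$ is integrable. This covers every $p$ that is continuous almost everywhere, lower semicontinuous, or bounded away from zero.

\begin{lem}\label{dense}
We have $\sup_{v\in\mathcal V}\int_\B(2v-v^2/p)=\int_\B p^*$.
\end{lem}

\begin{proof}
The integral on the left equals $\int_\B p^*-\int_{\mathcal R}(v-p)^2/p$, so it suffices to show that $\mathcal V$ is dense in $L^2(\mathcal R,dx/p)$. Let $f$ be orthogonal to $\mathcal V$. Since $\mathcal V$ is stable under multiplication by Lipschitz functions, $fv=0$ a.e.\ for every $v\in\mathcal V$. Minimality of $\mathcal R$ gives $f=0$.
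\end{proof}

\subsection{The main result; its optimality}

Call a function on $\Omega$ \emph{flat} if it does not depend on $z$ in either layer, and identify it with a pair $(u^-,u^+)$ of functions on $\cB$. Define a projection on flat functions by
\begin{align*}
(\mathcal Pu)^-&=p^*u(\cdot,0-)+(1-p^*)\int_{-1}^0u(\cdot,z)\,dz,\\
(\mathcal Pu)^+&=q^*u(\cdot,0+)+(1-q^*)\int_0^1u(\cdot,z)\,dz.
\end{align*}
Let $Q$ be the matrix in \eqref{master} with $p^*,q^*$ in place of $p,q$, and let $\fB=\Delta_N+Q$. For a bounded, Borel, flat $v$, we denote by $\e^{t\fB}v$ the unique locally bounded solution of
\begin{equation}\label{limit}
v(t)=S(t)v+\int_0^tS(r)Qv(t-r)\,dr.
\end{equation}
Finally, put
\[N_\eps(t)=\|T_\eps(t)-\e^{t\fB}\mathcal P\|,\]
the operator norm with respect to the supremum norm. Both operators are given by kernels, so it does not matter whether it is computed on continuous or on bounded Borel functions.

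\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] For all data, $\lim_{\eps\to0}N_\eps(t)=0$ uniformly for $t$ in compact subsets of $(0,\infty)$.
\item[(b)] If $p,q\in C^2(\cB)$, then for every $T$ there is a $C_T$ such that
\[N_\eps(t)\le C_T\big(\e^{-\pi^2t/(4\eps^2)}+\eps^2t^{-1/2}\big),\qquad 0<t\le T.\]
\item[(c)] If $p,q$ are constant and $c^\pm=0$, then
\[N_\eps(t)\le\frac8\pi\,\e^{-\pi^2t/(4\eps^2)}+6\eps^2\sup(\alpha+\beta),\qquad t>0.\]
\end{enumerate}
\end{thm}

In all three parts $\alpha,\beta,\mu,\nu$ are merely Borel. The exponential term accounts for the initial averaging across the layers. Afterwards, a particle in the lower layer spends the fraction $1-p^*$ of its time away from the membrane, which explains the factor in front of $c^-$. So stickiness affects not only the initial condition, as in \cite{B1}, but also the limit equation, as soon as the outer faces are not reflecting.

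\begin{prop}\label{sharp}
Fix $t>0$.
\begin{enumerate}
\item[(a)] If $p,q,\alpha,\beta$ are constant and $c^\pm=0$, then
\[\liminf_{\eps\to0}\eps^{-2}N_\eps(t)\ge\tfrac12\max(\alpha,\beta)\,\e^{-(\alpha+\beta)t}.\]
If $p=q=1$ and $\Lambda=0$, then $N_\eps(t)\sim\frac8\pi\e^{-\pi^2t/(4\eps^2)}$ as $\eps\to0$.
\item[(b)] Let $\Lambda=0$, and let $0<\gamma(\eps)\to0$ as $\eps\to0$. There is a continuous $p=q$ with values in $[\frac14,\frac34]$ such that $\limsup_{\eps\to0}N_\eps(t)/\gamma(\eps)=\infty$.
\item[(c)] Theorem \ref{main}(a) holds with $p,q$ in place of $p^*,q^*$ if and only if $p=p^*$ and $q=q^*$ a.e. There are open sets $A\subset\B$ of arbitrarily small measure such that $p=1-1_A$ has $p^*=0$.
\end{enumerate}
\end{prop}

Theorem \ref{gen} is proved in Section \ref{constr}, and the other two results in Section \ref{conv}. Norms of measures are total variation norms.

\section{Construction of the semigroups}\label{constr}

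\subsection{A building block: diffusion in $[0,1]$ with time-dependent stickiness}

Consider $\eps^{-2}\partial_z^2$ on $[0,1]$ with the Neumann condition at $1$. Let $D(t)$ and $D_t(z,w)$ be its semigroup and heat kernel under the Dirichlet condition at $0$. Let $n_t(z)$ be its heat kernel at $(z,0)$ under the Neumann condition at $0$. Put
\begin{gather*}
H_t=1-D(t)1,\qquad h_t=\partial_tH_t,\qquad \Pi(t)=\int_0^1h_t(w)\,dw,\\
\theta(t)=1-H_t(1),\qquad \chi(t)=n_t(0)-n_t(1).
\end{gather*}
Thus, for $z>0$, $h(z)$ is the density of the time needed to reach $0$ from $z$. We often omit the time variable, and $*$ is convolution in time. The functions $n_t$ and $H_t$ decrease in $z$, the function $D_t(\cdot,1)$ increases, and $\int_0^1n_t=1$. With $\sigma=\eps\sqrt\lambda$, the Laplace transforms are
\[\hat h(z)=\frac{\cosh\sigma(1-z)}{\cosh\sigma},\qquad
\hat\Pi=\frac{\tanh\sigma}{\sigma},\qquad
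\hat n(z)=\frac{\eps^2\cosh\sigma(1-z)}{\sigma\sinh\sigma}.\]
These formulae and the eigenfunction expansions give, for $z\le z'$,
\begin{equation}\label{facts}
\begin{gathered}
\Pi*n(z)=H(z),\qquad \Pi*n(0)=1,\qquad \Pi*\chi=\theta,\qquad \int_0^\infty\Pi=1,\\
\int_0^\infty\chi=\int_0^\infty\theta=\frac{\eps^2}2,\qquad
\int_0^\infty(n(z)-n(z'))\le\eps^2(z'-z),\\
\int_0^\infty D_t(z,1)\,dt=\eps^2z,\qquad
\int_0^1wh_t(w)\,dw=\eps^{-2}\theta(t),\\
\theta(t)\le\frac4\pi\e^{-\pi^2t/(4\eps^2)},\qquad n_t(0)\le1+\frac{\eps}{\sqrt t}.
\end{gathered}
\end{equation}
For $M>0$, let $\Pi_M$ be $\eps^{-2}$ times the heat kernel at $(0,0)$ under the conditions $f'(0)=Mf(0)$ and $f(1)=0$. It is positive and decreasing, and $\hat\Pi_M=(M+\sigma\coth\sigma)^{-1}$. Hence the operator $f\mapsto f-M\Pi_M*f$ inverts $f\mapsto f+M\Pi*f$, and it maps $\Pi$ to $\Pi_M$.

\begin{lem}\label{key}
Let $\kappa\ge0$ be a bounded Borel function on $[0,\infty)$ and let $\psi\in L^1_{\rm loc}[0,\infty)$. The equation
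\begin{equation}\label{volt}
a+\Pi*(\kappa a)=\Pi*\psi
\end{equation}
has a unique solution in $L^1_{\rm loc}$. Its restriction to $[0,t]$ depends only on the restrictions of $\kappa$ and $\psi$, and
\[\int_0^t(1+\kappa)|a|\le\int_0^t|\psi|.\]
If $\psi\ge0$, then $a\ge0$, and $a$ decreases when $\kappa$ increases.
\end{lem}

\begin{proof}
For $M\ge\sup\kappa$, the equation is equivalent to $a=\Pi_M*(\psi+(M-\kappa)a)$. Since $\int\Pi_M=1/(M+1)$, the Neumann series converges in $L^1(0,t)$ for every $t\le\infty$, provided that $\psi\in L^1(0,t)$. For $\psi\ge0$ its terms are non-negative and decrease with $\kappa$. If moreover $\psi$ is integrable, integrating \eqref{volt} gives $\int(1+\kappa)a=\int\psi$. Apply this to the positive and negative parts of $\psi1_{[0,t]}$.
\end{proof}

Let $\sfp\colon[0,\infty)\to[0,1]$ be Borel. For $\delta\in(0,1)$ put $\sfp_\delta=\delta+(1-\delta)\sfp$ and $\kappa_\delta=1/\sfp_\delta-1$. For a starting point $z\in[0,1]$, let $a^\delta$ solve \eqref{volt} with $\kappa_\delta$ and $\psi=n(z)$, and put
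\[g^\delta=\kappa_\delta a^\delta,\qquad k^\delta=a^\delta+g^\delta=a^\delta/\sfp_\delta.\]
One should think of $a^\delta(t)\in[0,1]$ as the probability of being at the membrane, of $g^\delta$ as the rate of release from it, and of $k^\delta$ as the clock that governs filtering.

As $\delta\downarrow0$, $a^\delta$ decreases to a limit $a$. Convolving \eqref{volt} with $n(0)$ gives
\[\int_0^tg^\delta=\int_0^tn(z)-(n(0)*a^\delta)(t),\]
and the right-hand side converges to a continuous function of $t$. So $g^\delta\,dt$ converges weakly on bounded intervals to an atomless measure $g$, which may have a singular part. Convolving the limit identity with $\Pi$ shows that $a+\Pi*g=H(z)$ a.e. By lower semicontinuity, $\Pi*g\le H(z)$ everywhere, and we redefine $a$ on a null set so that $a+\Pi*g=H(z)$ for all $t>0$. Put
\begin{equation}\label{defm}
\begin{gathered}
k_z=a\,dt+g,\qquad \varrho(t,w)=D_t(z,w)+(h(w)*g)(t),\qquad l_z(t)=\varrho(t,1),\\
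m_{t,z}=a(t)\delta_0+\varrho(t,w)\,dw.
\end{gathered}
\end{equation}
Then $m_{t,z}$ is a probability measure on $[0,1]$; we set $m_{0,z}=\delta_z$. The same formulae define $l^\delta_z$ and $m^\delta_{t,z}$. Starting at time $s$ instead of $0$, we obtain $k_{s,z}$, $l_{s,z}$ and $m_{s,t,z}$, and we write $U(s,t)\phi(z)=m_{s,t,z}(\phi)$.

\begin{prop}\label{block}
As $\delta\to0$, $m^\delta_{t,z}\to m_{t,z}$ weakly, while $k_z^\delta\,dt\to k_z$ and $l_z^\delta\,dt\to l_z\,dt$ weakly on bounded intervals. Moreover:
\begin{enumerate}
\item[(a)] The measure $k_z$ decreases in $z$, $\|k_0-k_1\|\le\eps^2/2$, and
\[\|k_z-k_{z'}\|+\|l_z-l_{z'}\|_{L^1}\le3\eps^2|z-z'|,\qquad \|m_{t,z}-m_{t,z'}\|\le2\theta(t).\]
\item[(b)] We have $k_z[0,t]+\int_0^tl_z\le3(t+2\eps\sqrt t)$. As $t\to0$, $k_z[0,t]=o(t)$ if $z\ne0$, and $\int_0^tl_z=o(t)$ if $z\ne1$.
\item[(c)] For Lipschitz $\phi$ we have $\Lip U(s,t)\phi\le2\Lip\phi$ and, if $t-s\le1$, $\|U(s,t)\phi-\phi\|\le C_\eps\sqrt{t-s}\,\Lip\phi$.
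\item[(d)] For $s\le s'\le t$ we have $U(s,t)=U(s,s')U(s',t)$. On $(s',\infty)$ we have $k_{s,z}=\int k_{s',z'}\,m_{s,s',z}(dz')$, and likewise for $l$.
\end{enumerate}
\end{prop}

\begin{proof}
For Lipschitz $\phi$ and $\phi_0=\phi-\phi(0)$,
\begin{equation}\label{mphi}
m_{t,z}(\phi)=\phi(0)+D(t)\phi_0(z)+\int_0^t\Big(\int_0^1h_{t-r}\phi_0\Big)g(dr).
\end{equation}
The inner integral is continuous in $r<t$ and, by \eqref{facts}, bounded by $\eps^{-2}\Lip\phi$. The function $h(1)$ is also bounded and continuous. This proves the convergence statements, and so (a)--(c) need only be checked for $\delta>0$.

For $z<z'$ the source $n(z)-n(z')$ is non-negative. By Lemma \ref{key}, both $a^\delta$ and $g^\delta$ decrease in $z$, and the bounds on $k$ and $l$ in (a) follow from \eqref{facts}. The measure $m^\delta_{t,z}-D_t(z,w)\,dw$ has mass $H_t(z)$ and decreases in $z$. Hence
\[\|m^\delta_{t,z}-m^\delta_{t,z'}\|\le(1-H_t(z))+(1-H_t(z'))+H_t(z)-H_t(z')\le2\theta(t).\]
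Part (b) follows from $k_z[0,t]\le\int_0^tn(z)$ and $\int_0^tl_z\le\int_0^tn(1-z)+H_t(1)\,k_z[0,t]$. Part (c) follows from \eqref{mphi}, (a) and (b), because $D(t)\phi_0$ is the Gaussian convolution of an extension of $\phi_0$ with the same Lipschitz constant.

For (d), let $s=0$ and $\delta>0$. Since $D(t)h_r=h_{t+r}$,
\[\int D_{t-s'}(z',w)\,m^\delta_{s',z}(dz')=D_t(z,w)+\int_0^{s'}h_{t-r}(w)g^\delta(r)\,dr.\]
Integration in $w$ shows that $a^\delta(s'+\cdot)$ solves \eqref{volt} with $\kappa_\delta(s'+\cdot)$ and the source $\int n(z')\,m^\delta_{s',z}(dz')$. Uniqueness and the last display give (d) for $\delta>0$. By (a) and (c), the weak convergence as $\delta\to0$ is uniform in the starting point, so (d) passes to the limit.
\end{proof}

The link with \eqref{bc} is the following identity, valid for $\phi\in C^2[0,1]$:
\begin{equation}\label{ito}
\begin{split}
\eps^2\big(m^\delta_{t,z}(\phi)-\phi(z)\big)=\int_0^t\Big\{&m^\delta_{r,z}(\phi'')-\phi'(1)\,l^\delta_z(r)\\
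&-\big[\sfp_\delta(r)\phi''(0)-(1-\sfp_\delta(r))\phi'(0)\big]k^\delta_z(r)\Big\}\,dr.
\end{split}
\end{equation}
Indeed, the Laplace transform of $\varrho^\delta$ satisfies $\lambda\hat\varrho-\eps^{-2}\hat\varrho''=\delta_z$, $\hat\varrho(0)=\hat g^\delta$ and $\hat\varrho'(1)=0$ (with no source term if $z=0$). Multiply by $\phi-\phi(0)$, integrate by parts twice, and use $a^\delta=\sfp_\delta k^\delta$ and $g^\delta=(1-\sfp_\delta)k^\delta$.

\subsection{The vertical component: coupling the two intervals}

Fix a path of $X$. Apply the preceding construction to $[0+,1]$ with $\sfp(t)=q(X_t)$, and its mirror image to $[-1,0-]$ with $\sfp(t)=p(X_t)$. This gives Markov operators $U(s,t)$ in $C(I)$. For $j\in J$ and $z\in I$, let $k^j_{s,z}=0$ if $j$ and $z$ lie in different intervals. Otherwise let $k^j_{s,z}=k_{s,z}$ for $j=0\pm$, and $k^j_{s,z}=l_{s,z}\,dt$ for $j=\pm1$. For $\phi\in C(I)$ consider
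\begin{equation}\label{path}
w(s)=U(s,t)\phi+\sum_{j\in J}\int_s^t\Phi^j_{X_r}w(r)\;k^j_{s,\cdot}(dr),\qquad 0\le s\le t.
\end{equation}

\begin{prop}\label{vert}
Equation \eqref{path} has a unique bounded Borel solution $w(s)=V(s,t)\phi$. The operators $V(s,t)$ form a positive evolution family in $C(I)$, and $\|V(s,t)\|\le C\e^{C(t-s)}$ with $C$ depending only on $\Lambda$. If $c^\pm\ge0$ then $V1\le1$, and if $c^\pm=0$ then $V1=1$.
\end{prop}

\begin{proof}
Choose $\tau\in(0,1]$ with $3\Lambda(\tau+2\sqrt\tau)\le\frac14$. By Proposition \ref{block}(b), the integral operator in \eqref{path} has norm at most $\frac12$ on time intervals of length $\tau$. By part (d), the equation can be solved successively on such intervals. This gives existence, uniqueness, the evolution property and the norm estimate.

Now let $\phi\ge0$ be Lipschitz, and suppose that on $[t-\tau,t]\cap[0,\infty)$
\[w(s)=U(s,t)\phi+\sum_j\int_s^tf^j\,dk^j_{s,\cdot},\qquad f^j(r)\ge\Phi^j_{X_r}w(r),\]
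with bounded $f^j$. We claim that $w\ge0$. By Proposition \ref{block}, any function given by such a formula is Lipschitz in $z$, uniformly in $s$, and jointly continuous. Let $M$ be the maximum of the negative part of $w$, let $\eta>0$, and put
\[\tilde w(s,z)=w(s,z)+M\Lambda\sum_jk^j_{s,z}[s,t]+\eta(t-s).\]
Suppose that $\tilde w$ has a negative minimum at $(s,z)$. Then $s<t$ and $w(s,z)<0$. For $s'\in(s,t]$,
\[\tilde w(s,z)=U(s,s')\tilde w(s')(z)+\sum_j\int_s^{s'}(f^j+M\Lambda)\,dk^j_{s,z}+\eta(s'-s).\]
The first term on the right is at least $\tilde w(s,z)$. The terms with $j\ne z$ are $o(s'-s)$. If $z\in J$, the term with $j=z$ is non-negative for $s'$ close to $s$, because $w(r,z)<0$ and $w\ge-M$ imply $\Phi^z_{X_r}w(r)\ge-M\Lambda$. This is a contradiction. So $\tilde w\ge0$, and letting $\eta\to0$ gives $M\le M/4$. The claim follows.

The claim proves positivity. If $c^\pm\ge0$, it also applies to $w=1-V(\cdot,t)1$ and gives $V1\le1$. If $c^\pm=0$, then $w=1$ solves \eqref{path} with $\phi=1$.
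\end{proof}

\subsection{A generation theorem in $C(\Omega)$}

All objects above come from Neumann series and monotone limits. Hence they are jointly Borel in the parameters and the path, and $V(s,t)$ depends only on the path on $[s,t]$. Define
\begin{equation}\label{defT}
T_\eps(t)u(x,z)=\E_x\big[(V(0,t)u(X_t,\cdot))(z)\big],
\end{equation}
and let $T^0_\eps(t)$ be given by the same formula with $U$ in place of $V$. Take expectations in \eqref{path}. The processes $t\mapsto k^j_{0,z}[0,t]$ are continuous and adapted, so the strong Markov property allows us to replace $w(r)$ under the integral by its expectation given the past. Thus $u(t)=T_\eps(t)u$ solves
\begin{equation}\label{mild}
u(t,x,z)=T_\eps^0(t)u(x,z)+\sum_j\E_x\int_0^t(\Phi^ju(t-r))(X_r)\;k^j_{0,z}(dr).
\end{equation}
By Proposition \ref{block}(b), this equation has only one solution that is Borel and bounded on bounded time intervals. For $p=q=0$ we have $k_z=n(z)\,dt$ and $l_z=n(1-z)$, and \eqref{mild} is the usual representation by single layer heat potentials.

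\begin{proof}[Proof of Theorem \ref{gen}]
The semigroup law, positivity and the bounds follow from Proposition \ref{vert} and the Markov property. Let $u\in C(\Omega)$ be Lipschitz in $z$, uniformly in $x$; such functions are dense. By Proposition \ref{block}, $T_\eps(r)u$ is Lipschitz in $z$, uniformly in $x$ and $r\le t$. The same proposition gives
\[\|T_\eps(t)u-S(r)T_\eps(t-r)u\|=O(\sqrt r)\qquad(r\to0),\]
where $S(r)$ acts in the variable $x$. As $S(r)$ has a continuous kernel, $T_\eps(t)u$ is continuous. Similarly $\|T_\eps(r)u-S(r)u\|\to0$, which proves strong continuity.

Let $u\in\dom\fA$; we consider $z\in[0+,1]$. For a partition $(t_i)$ of $[0,t]$, write the increments of $\E_xm^\delta_{t,z}(u(X_t,\cdot))$ as
\[\E_x(m^\delta_{t_{i+1},z}-m^\delta_{t_i,z})(u(X_{t_{i+1}},\cdot))+\int_{t_i}^{t_{i+1}}\E_xm^\delta_{t_i,z}(\Delta_Nu(X_r,\cdot))\,dr.\]
Apply \eqref{ito} to the first term, sum, and refine the partition. By \eqref{bc}, the square bracket in \eqref{ito} becomes $\eps^2\Phi^{0+}u(X_r)+O(\delta)$. The functions $r\mapsto\Phi^ju(X_r)$ are continuous, so we may let $\delta\to0$ and obtain
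\[u=T^0_\eps(t)u-\int_0^tT_\eps^0(r)\fA u\,dr+\sum_j\E_x\int_0^t\Phi^ju(X_r)\,k^j_{0,z}(dr).\]
Add to this the time integral of \eqref{mild} for the initial value $\fA u$. We find that $u+\int_0^tT_\eps(r)\fA u\,dr$ solves \eqref{mild} with the initial value $u$. Hence it equals $T_\eps(t)u$, and the generator extends $\fA$.
\end{proof}

\section{Convergence as $\eps\to0$}\label{conv}

For $r\in[0,1]$ let $\varpi_r=r\delta_0+(1-r)\,dw$, a probability measure on $[0,1]$.

\subsection{Constant stickiness}\label{const}

Let $\sfp$ be constant. If the starting point is distributed according to $\varpi_{\sfp_\delta}$, the source in \eqref{volt} is $\sfp_\delta n(0)+1-\sfp_\delta$ and the solution is $a^\delta=\sfp_\delta$. Then $k^\delta=1$ and $m^\delta_t=\varpi_{\sfp_\delta}$. Letting $\delta\to0$ and using Proposition \ref{block}(a), we get
\begin{equation}\label{xi}
\|m_{t,z}-\varpi_\sfp\|\le2\theta(t),\qquad |k_z-dt|\le\xi_\sfp\coloneqq k_0-k_1,\qquad\|\xi_\sfp\|\le\eps^2/2.
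\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Both operators are contractions, so we may assume that $\eps^2\Lambda\le\frac13$. Let $\|u\|\le1$, fix a path, and let $w$ solve \eqref{path} with $\phi=u(X_t,\cdot)$. Put $f^\pm(r)=\Phi^{0\pm}_{X_r}w(r)$, so that $|f^\pm|\le2\Lambda$, and let
\[\bar w^\pm(s)=(\mathcal Pu)^\pm(X_t)+\int_s^tf^\pm(r)\,dr.\]
Let $\Gamma^-(s)$ and $\Gamma^+(s)$ be the suprema of $|w(s)-\bar w^\mp(s)|$ over the lower and the upper interval, respectively, where the upper sign is taken for the lower interval. By \eqref{path} and \eqref{xi},
\begin{equation}\label{Gam}
\Gamma^-(s)\le2\theta(t-s)+\int_0^{t-s}|f^-(s+r)|\,\xi_p(dr)\le2\theta(t-s)+\eps^2\Lambda,
\end{equation}
and likewise for $\Gamma^+$. Hence the numbers $G=\int_0^t(\Gamma^-+\Gamma^+)$ and $L=\int_0^t(|f^-|+|f^+|)$ satisfy
\[G\le2\eps^2+\eps^2L/2.\]

Next, $f=Q(X)\bar w+\rho$, where $|\rho^-|+|\rho^+|\le\Lambda(\Gamma^-+\Gamma^+)$. The difference $y=\bar w^+-\bar w^-$ solves $y'=(\alpha+\beta)(X)\,y+\rho^--\rho^+$. Integrating the resulting inequality for $|y|'$ gives
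\[\int_0^t(\alpha+\beta)(X)\,|y|\le|y(t)|+\Lambda G\le2+\Lambda G.\]
Therefore $L\le2+2\Lambda G$. It follows that $G\le3\eps^2+G/3$, that is, $G\le\frac92\eps^2$.

Finally, let $w_0'=-Q(X)w_0$ with $w_0(t)=\mathcal Pu(X_t)$. The propagators of this equation are stochastic matrices, so $\|\bar w(0)-w_0(0)\|\le\Lambda G$. Together with \eqref{Gam} this gives
\[\|w(0)-w_0(0)\|\le2\theta(t)+\tfrac{11}2\eps^2\Lambda.\]
By the Markov property, $\E_xw_0(0)$ solves \eqref{limit} with $v=\mathcal Pu$. It remains to take expectations and use \eqref{facts}.
\end{proof}

\subsection{One layer with smooth stickiness}

For parts (a) and (b) we first study a single layer $\cB\times[0,1]$, whose stickiness we call $p$; thus $\sfp(t)=p(X_t)$. Let
\begin{align*}
\mathcal E_1(t)&=\sup\big|\E_x(m_{t,z}-\varpi_{p^*(X_t)})(u(X_t,\cdot))\big|,\\
\mathcal E_2(T)&=\sup\Big|\E_x\int_0^Tf(r,X_r)\,(k_z(dr)-dr)\Big|\\
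&\quad+\sup\Big|\E_x\int_0^Tf(r,X_r)\big(l_z(r)-1+p^*(X_r)\big)\,dr\Big|.
\end{align*}
The suprema are over all $x,z$ and all Borel $u,f$ bounded by $1$. They are suprema of norms of measures, so continuous $u$ and $f$ suffice. Clearly $\mathcal E_1\le2$.

\begin{prop}\label{smooth}
If $p\in C^2(\cB)$, then $\mathcal E_1(t)\le3\theta(t)+C_T\eps^2t^{-1/2}$ for $0<t\le T$, and $\mathcal E_2(T)\le C_T\eps^2$.
\end{prop}

\begin{proof}
The functions $p_\delta=\delta+(1-\delta)p$ are bounded in $C^2$. By the weak convergence in Proposition \ref{block}, it is enough to prove the estimates for the objects with index $\delta$, with $p_\delta$ in place of $p^*$ and with constants independent of $\delta$. We drop this index, fix $x$ and $z$, and write $s_t=s_t(x,\cdot)$.

\emph{Step 1.} We show that $\|\nabla s_t\|_{L^1}\le C_Tt^{-1/2}$, by a weighted estimate of the kind used in \cite{Gri}. Let $W(y)=\e^{|x-y|/\sqrt t}$. By \eqref{gauss} and the spectral theorem, $\|Ws_t\|_{L^2}\le Ct^{-d/4}$ and $\|\Delta_Ns_t\|_{L^2}\le Ct^{-1-d/4}$. Moreover,
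\[\int W|\nabla s_t|^2\le\|Ws_t\|_{L^2}\|\Delta_Ns_t\|_{L^2}+\frac12\int W|\nabla s_t|^2+\frac1{2t}\int Ws_t^2.\]
So $\int W|\nabla s_t|^2\le Ct^{-1-d/2}$. Since $\int W^{-1}\le Ct^{d/2}$, the Cauchy--Schwarz inequality gives the claim.

\emph{Step 2.} For a scalar function $\varphi$ and a measure-valued function $f$, put
\[(\varphi\star f)(t)=\int_0^t\varphi(t-r)S(t-r)f(r)\,dr\in L^1(\B).\]
Then $\varphi\star(\varphi_1\star f)=(\varphi*\varphi_1)\star f$ and $\varphi\star(\varphi_1s)=(\varphi*\varphi_1)s$. Differentiate $\int ps_r\,S(t-r)\phi$ with respect to $r$, for $\phi\in C(\cB)$, and use Green's formula. This yields
\begin{equation}\label{duh}
ps=p(x)s+1\star b,\qquad b_r=-(2\nabla p\cdot\nabla s_r+s_r\Delta p)\,dy+s_r\,\partial_{\mathbf n}p\,d\mathcal H^{d-1}|_{\partial\B},
\end{equation}
where $\mathbf n$ is the outer normal. By Step 1 and the trace theorem in $W^{1,1}(\B)$, $\|b_r\|\le C_Tr^{-1/2}$ for $r\le T$.

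\emph{Step 3.} Define $\bar a(t)\in L^1(\B)$ by $\int\phi\,\bar a(t)=\E_x[a(t)\phi(X_t)]$, and define $\bar k$ and $\bar\varrho$ in the same way. With $\kappa=1/p-1$, the Markov property turns \eqref{volt} and \eqref{defm} into
\[\bar a+\Pi\star(\kappa\bar a)=\Pi\star(n(z)s),\qquad\bar k=(1+\kappa)\bar a,\qquad\bar\varrho(w)=D(z,w)s+h(w)\star(\kappa\bar a).\]
By \eqref{duh} and $\Pi*n(0)=1$, the function $ps$ solves the first of these equations if $n(z)s$ is replaced by
\[\psi_0=\big[p(x)n(0)+1-p(x)\big]s+(n(0)-1)\star b.\]
So $y=\bar a-ps$ satisfies $y+\Pi\star(\kappa y)=\Pi\star\psi$ with $\psi=n(z)s-\psi_0$. Since $n(1)\le1\le n(0)$, we have $\|\psi\|\le\chi+\chi*\|b\|$.

The operators $S(t)$ are positive and preserve integrals, so the proof of Lemma \ref{key} applies with $\star$ in place of $*$. Splitting $\psi$ into its positive and negative parts, we obtain
\begin{gather*}
\|y\|+\Pi*\|\kappa y\|\le\Pi*\|\psi\|\le\theta+\theta*\|b\|\quad\text{a.e.},\\
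\int_0^T\|(1+\kappa)y\|\le\int_0^T\|\psi\|\le C_T\eps^2.
\end{gather*}
For $w\in(0,1]$, formula \eqref{duh} also gives
\[\bar\varrho(w)-(1-p)s=D(z,w)s+h(w)\star(\kappa y)+(1-H(w))\star b-(1-p(x))(1-H(w))s,\]
and $0\le1-H(w)\le\theta$.

Integrating the last identity in $w$, we bound the expression in the definition of $\mathcal E_1$ by $3\theta+2\theta*\|b\|$. This holds for almost every $t$, and hence for all $t>0$ by continuity. Splitting the convolution at $t/2$ and using $\theta(t/2)\le\eps^2/t$ gives $(\theta*\|b\|)(t)\le C_T\eps^2t^{-1/2}$. Taking $w=1$ in the same identity and integrating in $t$ bounds the second part of $\mathcal E_2(T)$. The first part is bounded because $\bar k-s=(1+\kappa)y$.
\end{proof}

\subsection{One layer with Borel stickiness}

\begin{prop}\label{borel}
For every Borel $p$, as $\eps\to0$, $\mathcal E_2(T)\to0$ for all $T$, and $\mathcal E_1(t)\to0$ uniformly in $t\ge t_0$ for all $t_0>0$.
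\end{prop}

\begin{proof}
Normalize Lebesgue measure on $\B$ to have mass one. Until Step 5, $X_0$ and $z$ are uniformly distributed. We write $\PP$ and $\E$ for the law of the stationary process $X$ and its expectation, and $a,g,k,\varrho,m$ for the averages over $z$. The source in \eqref{volt} is then $\psi=1$, so $k[0,T]\le T$. Let $\mathbb M=\e^{-t}dt\otimes\PP$.

\emph{Step 1: the mean of $a$.} Define $v_\delta$ by $\int_\B v_\delta\phi=\int a^\delta(t)\phi(X_t)\,d\mathbb M$. Then $0\le v_\delta\le1$, and as $\delta\downarrow0$ these functions decrease to the function $v$ defined by $a$ in the same way. By \eqref{volt} and the Markov property,
\[v_\delta+K(\kappa_\delta v_\delta)=K1,\qquad K=\int_0^\infty\e^{-t}\Pi(t)S(t)\,dt=\hat\Pi(1-\Delta_N).\]
Let $\mathfrak a_\eps$ be the quadratic form of $K^{-1}-1=\sigma\coth\sigma-1$, where now $\sigma=\eps(1-\Delta_N)^{1/2}$. Since $\max(0,\sigma-1)\le\sigma\coth\sigma-1\le\sigma$, its domain is $H^{1/2}(\B)$, and $\mathfrak a_\eps[\phi]\to0$ as $\eps\to0$ for each $\phi$ in this domain. The equation reads $(K^{-1}-1)v_\delta+v_\delta/p_\delta=1$. Hence
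\[\mathfrak a_\eps[v_\delta]+\int v_\delta^2/p_\delta=\int v_\delta=\max_{\phi\in H^{1/2}}\Big(\int(2\phi-\phi^2/p_\delta)-\mathfrak a_\eps[\phi]\Big).\]
The first equality and Fatou's lemma show that $v\in\mathcal V$. So $v=0$ outside $\mathcal R$, that is,
\begin{equation}\label{zero}
a(t)=0\qquad\mathbb M\text{-a.e.\ on }\{X_t\notin\mathcal R\}.
\end{equation}
The second equality, the inequality $p_\delta\ge p$ and Lemma \ref{dense} show that
\begin{equation}\label{mean}
\liminf_{\eps\to0}\int a\,d\mathbb M\ge\int_\B p^*.
\end{equation}

\emph{Step 2: convergence of $a$.} Fix $\delta$ and a path, and put $\rho=\Pi*\sfp_\delta-\sfp_\delta$. The function $a^\delta-\sfp_\delta-\rho$ solves \eqref{volt} with the source $-\kappa_\delta\rho$. By Lemma \ref{key},
\[\|a^\delta-\sfp_\delta\|_{L^1(0,T)}\le(1+\delta^{-1})\|\rho\|_{L^1(0,T)}.\]
This tends to $0$ with $\eps$, because $\Pi$ is an approximate identity. Since $a\le a^\delta$ and $\delta$ is arbitrary, the positive part of $a-p(X)$ tends to $0$ in $L^1(\mathbb M)$. By \eqref{zero}, so does the positive part of $a-p^*(X)$. Together with \eqref{mean}, this gives $a\to p^*(X)$ in $L^1(\mathbb M)$.

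\emph{Step 3: convergence of $k$.} Let $\dot k$ and $\dot g$ be the densities of the absolutely continuous parts of $k$ and $g$. For $\delta\le\delta'$ we have $k^\delta\ge a/\sfp_{\delta'}$. So on $\{X_t\in\mathcal R\}$ we have $\dot k\ge a/p(X)$, and the right-hand side tends to $1$ in measure.

On the complement we use a form of Kato's inequality (compare \cite{BP}). Applying $f\mapsto f-M\Pi_M*f$ to $a+\Pi*g=\Pi*1$ gives
\[M\Pi_M*g\ge M\Pi_M*1\qquad\text{a.e.\ on }\{a=0\}.\]
As $M\to\infty$, the decreasing kernels $M\Pi_M$ form an approximate identity. Lebesgue's differentiation theorem therefore yields $\dot g\ge1$ a.e.\ on $\{a=0\}$. By \eqref{zero}, $\dot k\ge1$ a.e.\ on $\{X_t\notin\mathcal R\}$.

Thus $\max(1-\dot k,0)\to0$ in $L^1(\mathbb M)$. Since $k[0,T]\le T$,
\begin{equation}\label{kconv}
\E\|k-dt\|_{[0,T]}\le2\,\E\int_0^T\max(1-\dot k,0)\,dt\longrightarrow0.
\end{equation}

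\emph{Step 4: convergence of $l$ and $m$.} By Steps 2 and 3, $\E\|g-(1-p^*(X))\,dt\|_{[0,T]}\to0$. We have $\varrho(w)=1-H(w)+h(w)*g$, and for each $w\in(0,1]$ the probability densities $h(w)$ form an approximate identity as $\eps\to0$. Hence
\[\E\int_0^T|\varrho(t,w)-1+p^*(X_t)|\,dt\longrightarrow0,\]
boundedly in $w$. Taking $w=1$, and also integrating in $w$, we obtain
\begin{equation}\label{mconv}
\E\int_0^T\Big(|l(t)-1+p^*(X_t)|+\|m_t-\varpi_{p^*(X_t)}\|\Big)\,dt\longrightarrow0.
\end{equation}

\emph{Step 5: arbitrary starting points.} Fix $\eta>0$. By \eqref{gauss}, for every $x$ and $s\ge\eta$ the law of $X_{s+\cdot}$ given $X_0=x$ is at most $C_\eta\PP$. By Proposition \ref{block}(a),(d), on $(\eta,\infty)$ the measures $k_z$ and $l_z\,dt$ differ by at most $3\eps^2$ from those started at time $\eta$ from the uniform distribution. On $[0,\eta]$ their masses are bounded by part (b) of that proposition. So \eqref{kconv} and \eqref{mconv} give $\limsup_{\eps\to0}\mathcal E_2(T)\le5\eta$.

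For $t\ge3\eta$ and $r\in[\eta,2\eta]$, compare $m_{t,z}$ with the law at time $t$ of the motion started at time $t-r$ from the uniform distribution. This gives
\[\mathcal E_1(t)\le2\theta(\eta)+C_\eta\,\E\|m_r-\varpi_{p^*(X_r)}\|.\]
Average over $r\in[\eta,2\eta]$ and use \eqref{mconv}. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The two layers together}

\begin{proof}[Proof of Theorem \ref{main}(a),(b)]
Let $\mathcal E_1$ and $\mathcal E_2$ now denote the larger of the values for the two layers. Let $\|u\|\le1$, $u_\eps(t)=T_\eps(t)u$ and $u_0(t)=\e^{t\fB}\mathcal Pu$. For flat $v$,
\[(Qv)^-=\Phi^{0-}v+(1-p^*)\Phi^{-1}v,\qquad (Qv)^+=\Phi^{0+}v+(1-q^*)\Phi^{1}v.\]
In \eqref{mild}, replace $T^0_\eps(t)$ by $S(t)\mathcal P$, the measures $k_z$ by $dr$, and $l_z$ by $1-p^*(X_r)$ or $1-q^*(X_r)$. The result has the form of \eqref{limit}. The functions $\Phi^ju_\eps$ are bounded on $[0,T]$ uniformly in $\eps$, so the replacement costs at most $\mathcal E_1(t)+C_T\mathcal E_2(T)$. Thus, for $t\le T$,
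\[\|u_\eps(t)-u_0(t)\|\le\mathcal E_1(t)+C_T\mathcal E_2(T)+2\Lambda\int_0^t\|u_\eps(r)-u_0(r)\|\,dr.\]
By Gronwall's lemma, for any Borel majorant $\tilde{\mathcal E}_1$ of $\mathcal E_1$,
\[N_\eps(t)\le\tilde{\mathcal E}_1(t)+C_T\Big(\mathcal E_2(T)+\int_0^T\tilde{\mathcal E}_1\Big).\]
Part (a) follows from Proposition \ref{borel} and the bound $\mathcal E_1\le2$. Part (b) follows from Proposition \ref{smooth} and \eqref{facts}.
\end{proof}

A globally Lipschitz reaction term $F$ can be added at no cost (for strong convergence this principle is due to \cite{BK}). Let $u_\eps$ be the mild solution of the semilinear problem with initial value $u$. Let $u_0$ be the mild solution of \eqref{master}, with $p^*,q^*$ in place of $p,q$ and with initial value $\mathcal Pu$. Since $F(u_0)$ is flat, $\mathcal PF(u_0)=F(u_0)$, and Gronwall's lemma gives
\[\|u_\eps(t)-u_0(t)\|\le C_T(1+\|u\|)\Big(N_\eps(t)+\int_0^TN_\eps\Big),\qquad 0<t\le T.\]
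Hence parts (a) and (b) extend to reaction-diffusion equations, uniformly on bounded sets of initial values.

\subsection{Lower bounds and a counterexample}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) For constant stickiness, \eqref{volt} gives $\hat\xi_q=\hat\theta/(q+(1-q)\hat\Pi)$. So $\eps^{-2}\hat\xi_q(\lambda)\to\frac12$ for all $\lambda>0$, and $\eps^{-2}\xi_q\to\frac12\delta_0$ weakly. Let $u$ equal $1$ in the upper layer and $-1$ in the lower one, and let $u_\eps(t)=T_\eps(t)u$. By \eqref{mild},
\[u_\eps(t,x,0+)-u_\eps(t,x,1)=\E_x\int_0^t(\Phi^{0+}u_\eps(t-r))(X_r)\,\xi_q(dr).\]
The integrand is bounded. By Theorem \ref{main}(c), it converges to $-2\beta\e^{-(\alpha+\beta)(t-r)}$, uniformly for $r\le t/2$. So the left-hand side equals $-\eps^2(\beta\e^{-(\alpha+\beta)t}+o(1))$. Since $\e^{t\fB}\mathcal Pu$ is flat, $N_\eps(t)$ is at least half of its modulus. The lower layer gives the same bound with $\alpha$.

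If $p=q=1$ and $\Lambda=0$, then $g=0$, and $m_{t,z}-\delta_0$ is a deterministic measure of norm $2(1-H_t(z))$. Hence $N_\eps(t)=2\theta(t)$, and the eigenfunction expansion of $\theta$ gives the asymptotics.

(b) Let $\mathcal Z=C(\cB,[\frac14,\frac34])$. Fix $x$, take $z=0+$, and use the notation of the proof of Proposition \ref{smooth}, now for the limit objects. Testing on functions supported by the membrane gives $N_\eps(t)\ge\|\bar a(t)-ps_t\|_{L^1}$. For $p\in\mathcal Z$ we have $g\le3\,dt$, so $\bar a(t)=s_t-(\Pi\star\bar g)(t)$ with $\|\bar g(r)\|\le3$. The operators $S(r)$, $r>0$, are compact in $L^1(\B)$ and $\Pi$ is integrable. Therefore, for fixed $\eps$, $\bar a(t)$ lies in a compact subset of $L^1(\B)$ that does not depend on $p$.

Let $\mathcal Z_n$ be the set of $p\in\mathcal Z$ such that $N_\eps(t)\le n\gamma(\eps)$ for all $\eps\le1/n$. By the above, and since $s_t$ is bounded below, $\mathcal Z_n$ is totally bounded in $L^1(\B)$. So is its closure in $\mathcal Z$. No ball of $\mathcal Z$ has this property, as rapidly oscillating functions show. By Baire's theorem some $p\in\mathcal Z$ belongs to no $\mathcal Z_n$.

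(c) Sufficiency is clear. If the two candidates for the limit agree for all $t>0$, apply them to $u(x,z)=|z|$ and let $t\to0$ in $L^2(\B)$. This gives $p=p^*$ and $q=q^*$ a.e.

For the example, let $\eta\in(0,1)$. For $j\ge1$ consider the cubes $Y\subset\B$ of the standard grid of mesh $4^{-j}$. In each of them choose an open cube $Y'$ with $|Y'|=\eta2^{-j}|Y|$. Let $A$ be the union of all the $Y'$ over all $j$; then $|A|\le\eta|\B|$. For $p=1-1_A$, every $v\in\mathcal V$ vanishes a.e.\ on $A$. Therefore
\[\int_Yv^2=\frac1{|Y'|}\int_Y\int_{Y'}|v(x)-v(y)|^2\,dy\,dx\le\frac{C2^{-j}}\eta\int_Y\int_Y\frac{|v(x)-v(y)|^2}{|x-y|^{d+1}}\,dy\,dx.\]
Sum over the cubes of the $j$th grid and let $j\to\infty$. This gives $v=0$. Hence $\mathcal V=\{0\}$ and $p^*=0$.
\end{proof}

This loss of stickiness does not come from our choice of mild solutions. Suppose that $\alpha=0$, that $p=1-1_A$, and that $u$ is any function satisfying \eqref{bc} with $\partial_zu\in H^1$ in the lower layer. The trace of $\partial_zu$ on the membrane belongs to $H^{1/2}(\B)$ and vanishes on $A$. By the last computation it vanishes almost everywhere. So $u$ satisfies the reflecting condition on the whole membrane.

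\begin{thebibliography}{99}

\bibitem{AC} A. Anagnostakis, F. Colantoni, \emph{Quantitative averaging of Markov-modulated additive functionals and Wentzell boundary homogenization}, arXiv:2610.07380.

\bibitem{AB} W. Arendt, C. J. K. Batty, \emph{Absorption semigroups and Dirichlet boundary conditions}, Math. Ann. 295 (1993).

\bibitem{AS} J. M. Arrieta, E. Santamar\'ia, \emph{Distance of attractors of reaction-diffusion equations in thin domains}, J. Differential Equations 263 (2017).

\bibitem{BH} R. F. Bass, P. Hsu, \emph{Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains}, Ann. Probab. 19 (1991).

\bibitem{B1} A. Bobrowski, \emph{Semigroup-theoretic approach to diffusion in thin layers separated by semi-permeable membranes}, arXiv:1908.02740; J. Evol. Equ. 21 (2021), 1019--1057.

\bibitem{B2} A. Bobrowski, \emph{Modeling diffusion in thin 2D layers separated by a semi-permeable membrane}, SIAM J. Math. Anal. 52 (2020); arXiv:2001.07543.

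\bibitem{BKK} A. Bobrowski, B. Ka\'zmierczak, M. Kunze, \emph{An averaging principle for fast diffusions in domains separated by semi-permeable membranes}, Math. Models Methods Appl. Sci. 27 (2017).

\bibitem{BK} A. Bobrowski, M. Kunze, \emph{Irregular convergence of mild solutions of semilinear equations}, J. Math. Anal. Appl. 472 (2019).

\bibitem{BL} A. Bobrowski, T. Lipniacki, \emph{Robin-type boundary conditions in transition from reaction-diffusion equations in 3D domains to equations in 2D domains}, J. Differential Equations 268 (2019).

\bibitem{BP} H. Brezis, A. C. Ponce, \emph{Kato's inequality when $\Delta u$ is a measure}, C. R. Math. Acad. Sci. Paris 338 (2004).

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FT} M. Fukushima, M. Tomisaki, \emph{Construction and decomposition of reflecting diffusions on Lipschitz domains with H\"older cusps}, Probab. Theory Related Fields 106 (1996).

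\bibitem{Gre} A. Gregosiewicz, \emph{Sticky diffusions on graphs}, arXiv:2201.09363.

\bibitem{Gr} G. Greiner, \emph{Perturbing the boundary conditions of a generator}, Houston J. Math. 13 (1987).

\bibitem{GH} R. J. Griego, R. Hersh, \emph{Random evolutions, Markov chains, and systems of partial differential equations}, Proc. Nat. Acad. Sci. USA 62 (1969).

\bibitem{Gri} A. Grigor'yan, \emph{Upper bounds of derivatives of the heat kernel on an arbitrary complete manifold}, J. Funct. Anal. 127 (1995).

\bibitem{HR} J. K. Hale, G. Raugel, \emph{Reaction-diffusion equation on thin domains}, J. Math. Pures Appl. 71 (1992).

\bibitem{KS} B. Kopytko, R. Shevchuk, \emph{On one-dimensional diffusion processes with moving membranes}, J. Appl. Math. Comput. Mech. 21(3) (2022), 45--57.

\bibitem{Ni} R. Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011).

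\bibitem{Sie} D. Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. 4 (1976).

\bibitem{Sim} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978).

\bibitem{Vo} J. Voigt, \emph{Absorption semigroups, their generators, and Schr\"odinger semigroups}, J. Funct. Anal. 67 (1986).

\end{thebibliography}
\end{document}
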